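\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newcommand{\mF}{{\cal F}}
\newcommand{\mP}{{\cal P}}

\begin{document}

\title{A Short Proof that Tucker Submatrices and Lekkerkerker-Boland Subgraphs Can Be Found in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Lindzey and McConnell showed how to find, in linear time, a minimal forbidden
submatrix for the consecutive-ones property and a minimal forbidden induced
subgraph for interval graphs. We give a short proof of both theorems. Our
algorithm for matrices consists of a constant number of consecutive-ones tests
and one ordinary breadth-first search. The theorem for graphs follows without
examining the list of forbidden subgraphs.
\end{abstract}

\section{Introduction}

An {\em interval model} of a graph assigns an interval of the line to each
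vertex, so that two vertices are adjacent exactly when their intervals meet.
A graph that has one is an {\em interval graph}. A {\em consecutive-ones
ordering} of a binary matrix is an ordering of the columns that makes the 1's
of each row consecutive, and a matrix that admits one has the {\em
consecutive-ones property} (C1P). Matrices are given in sparse form, and
$size(M)$ is the total count of rows, columns and 1's of $M$.

The minimal graphs that are not interval graphs, under taking induced
subgraphs, were listed by Lekkerkerker and Boland~\cite{LB62} and are called
{\em LB graphs}. The minimal matrices without the C1P, under deleting rows and
columns, were listed by Tucker~\cite{Tuck72} and are called {\em Tucker
matrices}. Booth and Lueker~\cite{BL76} recognize both classes in linear time.
Certificates of non-membership that need not be minimal can also be found in
linear time~\cite{KMMS06,McC04}.

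Lindzey and McConnell~\cite{LM16} proved that a Tucker submatrix and an LB
subgraph can be found in linear time.\footnote{The bound for matrices was
announced earlier in~\cite{CST12}. As stated, however, Algorithm~3 of that
preprint deletes columns even from the matrix of a cycle, which is already
minimal.} They select rows by a special search of the overlap graph of the
rows, which can have quadratically many edges. They select columns by analyzing
patterns of 0's and 1's across Venn classes. For graphs, they determine, for
each family of Tucker matrices, which edges can be hidden in columns outside the
submatrix.

For graphs there is a second route, through asteroidal triples.
Cao~\cite{Cao14} noted that an LB subgraph can be recovered from the certificate
of~\cite{KMMS06}. Recently Cao, Li and Wu~\cite{CLW26} gave an algorithm that
finds an asteroidal triple from lexicographic breadth-first searches and trims
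its three paths to an LB subgraph. Their algorithm has the advantage of needing
no PQ-trees. Its certification argument takes three sections beyond the analysis
of the searches, and it works on the graph rather than on a matrix.

In this paper, we reprove both theorems of~\cite{LM16} from the same classical
results that are used there. A large Tucker matrix is a path of rows together
with at most four other rows. We order the columns so that all rows but one are
intervals, and discard intervals from the left and from the right for as long as
the C1P still fails. Five rounds of this catch the exceptional rows of {\em
every} surviving Tucker submatrix. What is missing is then only a chain of
intersecting intervals between two known rows. Any such chain will do, and a
shortest one is minimal. Overlap graphs and the analysis of column patterns are
not needed. For graphs, we prove minimality by exhibiting interval models, so
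hidden edges never have to be considered.

Several ideas are borrowed. From~\cite{LM16} we take the repeated use of a
shortest infeasible prefix to make a few rows indispensable, the use of a
shortest path to supply the other rows, and the plan of adding three vertices to
a minimal set of rows of the clique matrix, justified by a clique tree. Viewing a
large obstruction as a bounded frame around a path is familiar from Cao and
Marx~\cite{CM15}, and minimizing by trial deletion is standard; see~\cite{CST12}.
The new ingredient is the order in which rows are made indispensable, together
with its consequence, Lemma~\ref{lem:chain}.

\section{Preliminaries}

We regard a row as the set of columns in which it has a 1, and identify a row of
a submatrix with the row it comes from. If $\mF$ is a set of rows and $C$ a set of
columns, $\mF[C]$ is the submatrix they define. Without brackets, $\mF$ is taken
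with all columns. In a consecutive-ones ordering, a nonempty row is an interval,
which {\em starts} at its leftmost column and {\em ends} at its rightmost one.
The C1P is preserved by taking submatrices and by duplicating columns.

In a matrix without the C1P, a row or column is {\em essential} if deleting it
gives a matrix with the C1P, or equivalently, if it belongs to every Tucker
submatrix. It is then present and essential in every submatrix without the C1P.

We use three classical results. The first holds because Booth and Lueker's
algorithm accepts the rows one at a time, in any order, and stops at the first
one that it cannot accommodate.

\begin{theorem}[\cite{BL76}]\label{thm:BL}
Given the rows of $M$ in any order, one can find in $O(size(M))$ time either a
consecutive-ones ordering or the shortest prefix of the rows that lacks the C1P.
\end{theorem}

\begin{theorem}[\cite{Tuck72}]\label{thm:Tucker}
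Up to permuting rows and columns, the Tucker matrices are
\[
\begin{aligned}
M_{IV}&:\ \{1,2\},\ \{3,4\},\ \{5,6\},\ \{2,4,6\},\\
M_{V}&:\ \{1,2\},\ \{3,4\},\ \{1,2,3,4\},\ \{1,4,5\},
\end{aligned}
\]
and three matrices for each $k\ge 0$. These have {\em spine columns}
$S=\{x_0,\ldots,x_k\}$, {\em spine rows} $R_i=\{x_{i-1},x_i\}$ for
$1\le i\le k$, and the following {\em outer} columns and rows:
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\mbox{type} & \mbox{outer columns} & \mbox{outer rows}\\ \hline
\mathrm{I}   & p,q   & \{p,x_0\},\ \{x_k,q\},\ \{p,q\}\\
\mathrm{II}  & p,q,h & \{p,x_0\},\ \{x_k,q\},\ S\cup\{p,h\},\ S\cup\{q,h\}\\
\mathrm{III} & p,q,h & \{p,x_0\},\ \{x_k,q\},\ S\cup\{h\}.
\end{array}
\]
\end{theorem}

There are at most four outer rows, and each contains an outer column. Each type
is symmetric under reversing the spine and exchanging $p$ with $q$. Type~I is a
cycle, so its columns can be named to make any given row outer.

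A graph has $n$ vertices and $m$ edges, and is given by adjacency lists. By a
{\em clique} we mean a maximal set of pairwise adjacent vertices. The {\em clique
matrix} is the incidence matrix of vertices (rows) against cliques (columns).
Two of its rows meet exactly when their vertices are adjacent. Hence a
consecutive-ones ordering of a set of its rows, taken with all columns, is an
interval model of the subgraph they induce. A {\em hole} is an induced cycle of
length at least four; every hole is an LB graph. A graph without holes is {\em
chordal}.

\begin{theorem}[\cite{RTL76,TY85,Gav74}; see also~\cite{Gol80}]\label{thm:chordal}
In $O(n+m)$ time one can find a hole in a graph that is not chordal, or the clique
matrix, of size $O(n+m)$, of a graph that is. A chordal graph is an interval graph
if and only if this matrix has the C1P. The cliques of a chordal graph are the
nodes of a tree, called a {\em clique tree}, in which the cliques containing any
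given vertex form a subtree.
\end{theorem}

\section{Finding a Tucker submatrix}

Let $M$ lack the C1P, and discard its empty rows. The algorithm runs {\tt PinEnds}
(Algorithm~\ref{alg:ends}) and then {\tt Extract} (Algorithm~\ref{alg:extract}).
The first deletes some rows of $M$ and marks at most eleven essential rows as {\em
pinned}. The second joins two pinned rows by a shortest chain and selects the
columns. Throughout, $M$ denotes the matrix of the rows that have not been deleted.

\subsection{{\tt Pin}}

The operation {\tt Pin} is given an order on the unpinned rows. It lists the pinned
rows, followed by the unpinned rows in that order, and finds the shortest prefix
that lacks the C1P. It deletes all later rows, and pins the last row of the prefix
if that row is not already pinned. Apart from the freedom to choose the order, this
is one iteration of {\tt TuckerRows} in~\cite{LM16}.

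\begin{lemma}\label{lem:pin}
If $M$ lacks the C1P and its pinned rows are essential, the same is true after {\tt
Pin}. The operation either pins a new row or leaves no unpinned row.
\end{lemma}
\begin{proof}
The prefix lacks the C1P, so the pinned rows are present and essential in it. Its
last row is essential because the prefix is shortest. If that row was already
pinned, the prefix contains only pinned rows.
\qed
\end{proof}

When the unpinned rows are intervals, we use two orders. {\tt PinLeft} sorts them by
decreasing start, and {\tt PinRight} by increasing end. Call the rows they pin {\em
left pins} and {\em right pins}. By construction:
\begin{quote}
$(*)$ A left pin starts no later, and a right pin ends no earlier, than every
surviving row that was unpinned when that pin was chosen.
\end{quote}

\subsection{{\tt PinEnds}}

\begin{algorithm}[ht]
\KwData{A matrix $M$ without the C1P, with no empty or pinned rows.}
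\KwResult{Described by Lemma~\ref{lem:chain}.}
Call {\tt Pin} with any order, and let $Y$ be the row it pins\;
Find a consecutive-ones ordering of $M-Y$\;
Call {\tt PinLeft}, and let $Z$ be the row it pins\;
Unpin $Y$, and switch to a consecutive-ones ordering of $M-Z$\;
\For{five rounds}{Call {\tt PinLeft} and then {\tt PinRight}\;}
\caption{{\tt PinEnds}$(M)$}\label{alg:ends}
\end{algorithm}

The rows $Y$ and $Z$ exist because a matrix with at most one row has the C1P. The
two orderings exist because $Y$ and $Z$ are essential. We pass from $Y$ to $Z$ so
that the one row that is not an interval stays off the spine.

\begin{lemma}\label{lem:outer}
After line 3, $Z$ is an outer row of every Tucker submatrix $T$ of type II or III.
\end{lemma}
\begin{proof}
Restrict the ordering of line 2 to the columns of $T$. We claim that each spine
column $x_i$ lies between two columns that are covered by rows of $T-Y$. If $Y$
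contains $h$, the other rows force the order $p,x_0,\ldots,x_k,q$ or its reverse, so
$x_i$ lies between $p$ and $q$. Otherwise $Y$ is a row of this path, and by symmetry
we may assume that it is on the part from $p$ to $x_i$. Then $x_i,\ldots,x_k,q$ form
a block with ends $x_i$ and $q$. Some row of $T-Y$ contains $x_i$ and $h$ but not
$q$, so $x_i$ lies between $h$ and $q$. This proves the claim.

If $Z$ were a spine row, the claim, applied to the left one of its two columns in
$T$, would give a row of $T-Y$ that starts before $Z$. This contradicts $(*)$.
\qed
\end{proof}

From now on, positions refer to the ordering of line 4, and $\mF$ is the set of
pinned rows when {\tt PinEnds} halts. If an unpinned row remains, then every call
pinned a new row, so $|\mF|=11$. In that case, let $A$ and $B$ be the left and right
pins of the fifth round, and let $J$ be the interval from the start of $A$ to the
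end of $B$. A {\em chain} is a sequence of distinct rows $A=P_0,P_1,\ldots,P_s=B$ in
which consecutive rows meet and $P_1,\ldots,P_{s-1}$ are unpinned.

\begin{lemma}\label{lem:chain}
Suppose that an unpinned row remains after {\tt PinEnds}. Then:
\begin{enumerate}
\item every Tucker submatrix $T$ of $M$ contains a chain whose consecutive rows meet
in columns of $T$;
\item the union of the rows of any chain is $J$;
\item the matrix $\mF\cup\{J\}$ lacks the C1P.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T$ be any Tucker submatrix. It contains all eleven pinned rows, so it has type
I, II or III. We may take $Z$ to be outer, by Lemma~\ref{lem:outer} or by the cyclic
symmetry of type~I. The spine rows are therefore intervals. They force
$x_0,\ldots,x_k$ to be consecutive among the columns of $T$, and by symmetry we may
assume that these run from left to right. Consequently the starts of
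$R_1,\ldots,R_k$ strictly increase, and so do their ends. Of these rows, only $R_1$
can start before $x_0$, and only $R_k$ can end after $x_k$.

We claim that every outer row $W\ne Z$ is pinned in the first four rounds. Since $W$
contains an outer column, it starts before $x_0$ or ends after $x_k$. Suppose that it
starts before $x_0$ and is unpinned after four rounds. By $(*)$, $W$ and the four left
pins of those rounds are five rows of $T-Z$ that start before $x_0$. But the only
candidates are $R_1$ and at most three outer rows. The other case is the same, with
right pins and $R_k$.

Thus $A$ and $B$ are spine rows, say $A=R_i$ and $B=R_j$, and $i<j$ by $(*)$. For
$i<t<j$, the row $R_t$ starts after $A$ and ends before $B$. By $(*)$, it was not
pinned in any of the five rounds. Hence $R_i,\ldots,R_j$ is a chain, which proves
part~1.

The rows $A$ and $B$ lie in $J$ because $i<j$, and all unpinned rows lie in $J$ by
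$(*)$. So the union of a chain is a subinterval of $J$ that contains both ends of
$J$. This proves part~2.

In particular, $J=R_i\cup\cdots\cup R_j$, so the columns of $T$ in $J$ are
$x_{i-1},\ldots,x_j$. The rows of $T$ other than $R_i,\ldots,R_j$ do not lie in $J$,
and are therefore pinned. Replace $R_i,\ldots,R_j$ by the single row $J$, and delete
the columns $x_i,\ldots,x_{j-1}$. This turns $T$ into a Tucker matrix of the same type
with a shorter spine. It is a submatrix of $\mF\cup\{J\}$, which proves part~3.
\qed
\end{proof}

\subsection{{\tt Extract}}

By Lemma~\ref{lem:chain}, all that we need from the unpinned rows is that they force
$J$ to be consecutive. A chain does this as long as we keep a column from each
intersection of consecutive rows. Only a bounded number of other columns matter, and
we can afford to test each of them.

\begin{algorithm}[ht]
\KwData{The matrix $M$, ordering and pinned rows $\mF$ left by {\tt PinEnds}.}
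\KwResult{A Tucker submatrix of $M$.}
Let $\mP$ be empty if all rows are pinned, and otherwise a shortest chain
$P_0,\ldots,P_s$\;
Cut the ordering into segments, just before and just after each row of $\mF-Z$\;
Form $D$ by taking from each segment one column in $Z$ and one column outside $Z$,
where these exist\;
Form $C$ by adding to $D$ one column from each $P_{t-1}\cap P_t$ that misses $D$\;
\For{each $d\in D$}{
  Delete $d$ from $C$ if $(\mF\cup\mP)[C\setminus\{d\}]$ lacks the C1P\;}
Return $(\mF\cup\mP)[C]$\;
\caption{{\tt Extract}$(M)$}\label{alg:extract}
\end{algorithm}

\begin{lemma}\label{lem:extract}
{\tt Extract} returns a Tucker submatrix. Moreover, every row is essential in the
matrix $\mF\cup\mP$, taken with all columns.
\end{lemma}
\begin{proof}
The loop preserves the failure of the C1P, and every column of $D$ that it keeps is
essential in the result. It therefore suffices to prove three things about the set
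$C$ of line 4: that $(\mF\cup\mP)[C]$ lacks the C1P, that every row is essential in
$\mF\cup\mP$, and that every column of $C\setminus D$ is essential in
$(\mF\cup\mP)[C]$. If $\mP$ is empty, these are immediate, since $\mF$ is all of $M$,
its rows are essential, and $C=D$ contains a copy of each of its columns. Assume that
$\mP$ is a chain.

Suppose that $(\mF\cup\mP)[C]$ has a consecutive-ones ordering. In it, the sets
$P_t\cap C$ are intervals and consecutive ones meet, so their union $J\cap C$ is an
interval. Thus $(\mF\cup\{J\})[C]$ has the C1P. But $J$ is a union of segments, so $D$
contains a copy of every column of $\mF\cup\{J\}$. This contradicts part~3 of
Lemma~\ref{lem:chain}.

Since $\mP$ is shortest, its nonconsecutive rows are disjoint, and it is the only
chain in $\mF\cup\mP$. By part~1 of Lemma~\ref{lem:chain}, every Tucker submatrix of
$\mF\cup\mP$ contains all of $\mP$, as well as $\mF$, and has a column in each
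$P_{t-1}\cap P_t$. So all rows are essential. These intersections are pairwise
disjoint, so a column of $C\setminus D$ is the only column of $C$ in its
intersection. It is therefore essential in $(\mF\cup\mP)[C]$.
\qed
\end{proof}

\begin{theorem}\label{thm:matrix}
If $M$ lacks the C1P, a Tucker submatrix $T$ of $M$ can be found in $O(size(M))$
time. Moreover, $T$ can be chosen so that every proper subset of its rows has the C1P
when taken with all columns of $M$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:extract}, only the time bound remains. {\tt PinEnds} applies
Theorem~\ref{thm:BL} fourteen times, and orders the rows by bucket sort. A shortest
chain is found by breadth-first search from $A$ in the bipartite graph that joins $A$,
$B$ and the unpinned rows to their columns; this graph has size $O(size(M))$. The sets
$D$ and $C$ are found by scanning the ordering and the chain. At most ten rows define
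the cuts, so there are at most 21 segments, and the final loop applies
Theorem~\ref{thm:BL} at most 42 times.
\qed
\end{proof}

\section{Finding a Lekkerkerker-Boland subgraph}

Let $G$ be a chordal graph that is not an interval graph. We identify the rows of its
clique matrix with vertices and the columns with cliques. Algorithm~\ref{alg:LB} adds
three vertices to the rows supplied by Theorem~\ref{thm:matrix}.

\begin{algorithm}[ht]
\KwData{A chordal graph $G$ that is not an interval graph.}
\KwResult{An induced LB subgraph of $G$.}
Apply Theorem~\ref{thm:matrix} to the clique matrix, obtaining $T$ with row set $X$\;
Let $K_1,K_2,K_3$ be three columns of $T$ with the fewest 1's in $T$\;
\For{$i=1,2,3$}{
  Choose $v_i\in K_i$ with no neighbor in
  $(X\cup\{v_1,\ldots,v_{i-1}\})\setminus K_i$\;}
$H\longleftarrow G[X\cup\{v_1,v_2,v_3\}]$\;
\For{$i=1,2,3$}{Delete $v_i$ from $H$ if $H-v_i$ is not an interval graph\;}
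Return $H$\;
\caption{{\tt LBSubgraph}$(G)$}\label{alg:LB}
\end{algorithm}

The columns of line 2 are Tucker's asteroidal triple~\cite{Tuck72}. They are any three
columns in type I, the columns $p,q,h$ in types II and III, the columns $1,3,5$ in
$M_{IV}$, and the columns $2,3,5$ in $M_V$. The following can be read off
Theorem~\ref{thm:Tucker}.

\begin{proposition}\label{prop:triple}
For each $i$, the rows of $T$ that have a 0 in $K_i$ have a connected intersection
graph and cover every other column of $T$.
\end{proposition}

To see that the vertices $v_i$ exist, we use a standard property of chordal graphs.

\begin{lemma}\label{lem:private}
Let $K$ be a clique of a chordal graph, and let $U$ be a nonempty connected set of
vertices disjoint from $K$. Then some vertex of $K$ has no neighbor in $U$.
\end{lemma}
\begin{proof}
In a clique tree, the cliques that meet $U$ form a subtree that omits $K$. Let $K'$ be
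the neighbor of $K$ in the direction of this subtree. Since $K$ is maximal, there is a
vertex $v\in K\setminus K'$. If $v$ had a neighbor in $U$, it would belong to a clique
of the subtree, and hence to $K'$.
\qed
\end{proof}

\begin{lemma}\label{lem:LB}
{\tt LBSubgraph} returns an LB graph.
\end{lemma}
\begin{proof}
Let $U_i=X\setminus K_i$. By Proposition~\ref{prop:triple}, $U_i$ is connected in $G$
and meets every column of $T$ except $K_i$. So a vertex of $K_i$ with no neighbor in
$U_i$ lies in no other column of $T$. It is also outside $X$, because every row of $T$
has at least two 1's. Thus, when $v_i$ is to be chosen, each earlier $v_j$ lies outside
$K_i$ and has a neighbor in $U_i\cap K_j$. The set $U_i\cup\{v_1,\ldots,v_{i-1}\}$ is
then connected and disjoint from $K_i$, and $v_i$ exists by Lemma~\ref{lem:private}.

Let $H$ be the graph of line 5. In it, $v_1,v_2,v_3$ are distinct and pairwise
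nonadjacent, and the neighborhood of $v_i$ is $X\cap K_i$. In an interval model of $H$,
some $v_i$ would lie between the other two. This is impossible, since those two are
joined by a path through $U_i$, which contains no neighbor of $v_i$. So $H$ is not an
interval graph.

Now let $w\in X$. By Theorem~\ref{thm:matrix}, some ordering of all the cliques of $G$
makes the rows $X\setminus\{w\}$ intervals, and this is an interval model of
$G[X\setminus\{w\}]$. Representing each $v_i$ by the single point $K_i$ extends it to a
model of $H-w$.

After the final loop, $H$ is still not an interval graph, and deleting any vertex of
$X$, or any $v_i$ that was kept, makes it one. It is therefore an LB graph.
\qed
\end{proof}

\begin{theorem}\label{thm:graph}
For any graph $G$, either an interval model or an induced LB subgraph can be found in
$O(n+m)$ time.
\end{theorem}
\begin{proof}
By Theorems~\ref{thm:chordal} and~\ref{thm:BL}, in $O(n+m)$ time we find a hole, find
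an interval model, or learn that $G$ is chordal and not an interval graph. In the last
case we run {\tt LBSubgraph}, which is correct by Lemma~\ref{lem:LB}. Its first two
lines take $O(n+m)$ time, because the clique matrix has size $O(n+m)$. Each $v_i$ is
found by marking the vertices to be avoided and scanning the adjacency lists of the
members of $K_i$. The final loop makes three interval-graph tests, each in $O(n+m)$
time.
\qed
\end{proof}

\end{document}
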